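\documentclass[nofootinbib,amsmath,amssymb,prd,aps,tightenlines,12pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tmax}{\theta_{\rm max}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{\bf Constraining generic light scalars with EDMs induced by bulk matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light scalar with scalar and pseudoscalar Yukawa couplings to quarks is sourced by ordinary matter, and its local value shifts the QCD vacuum angle. We use this effect to convert the limit on the neutron electric dipole moment (EDM) into a bound on the product $g_sg_p$ that governs the monopole-dipole force between nucleons. For isoscalar quark couplings, in the linear regime in which fifth-force limits are quoted, we find $|g_sg_p|<1.6\times10^{-39}$ for interaction ranges $\lambda\gtrsim10^9$~m and $|g_sg_p|<1.1\times10^{-40}$ for $\lambda\gtrsim10^{13}$~m. The first number is 22 orders of magnitude below the best previous EDM bound and three orders of magnitude below the best fifth-force limit. The EDM bound is the stronger one for all $\lambda\gtrsim6$~km, and we show that screening by a quadratic coupling to matter cannot reduce its advantage. These bounds assume that the vacuum angle is neither tuned against the shift nor relaxed by an additional axion.
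\end{abstract}

\maketitle

\section{Introduction}

Violation of parity (P) and time reversal (T) in flavor-conserving processes is a sensitive probe of physics beyond the Standard Model (SM). A very light spin-zero particle $\varphi$ can produce it in two ways. It can mediate a macroscopic force between a mass and a spin \cite{MW}, and it can generate permanent electric dipole moments (EDMs). In this paper we ask which effect gives the stronger constraint when $\varphi$ is a generic scalar, unrelated to the strong CP problem.

We adopt the setting of Mantry, Pitschmann and Ramsey-Musolf \cite{MPR}. The SM is extended by one real field of mass $m_\varphi=1/\lambda$, with
\be
\label{Lq}
{\cal L}_{\varphi qq}=\varphi\sum_{q=u,d}\bar q\,\big(g_s^q+ig_p^q\gamma^5\big)\,q\ .
\ee
Reference \cite{MPR} takes the couplings to be isoscalar, $g_{s,p}^u=g_{s,p}^d$. This is also our main case, although the derivation allows any flavor structure. The nucleon $N$ acquires an interaction $\varphi\bar N(g_s+ig_p\gamma^5)N$, which gives the monopole-dipole potential
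\be
\label{pot}
V(r)=g_sg_p\,\frac{\vec\sigma\cdot\hat r}{8\pi m_N}\Big(\frac1{\lambda r}+\frac1{r^2}\Big)e^{-r/\lambda}\ .
\ee
As is customary, we assign the same $g_s$ to every nucleon in the source.

From $\varphi$ exchange inside the $^{199}$Hg nucleus, Ref.~\cite{MPR} estimated $|g_sg_p|\lesssim10^{-11}$--$10^{-9}$, independently of $\lambda$. It concluded that fifth-force searches are much more sensitive than EDMs at macroscopic range. Later work treated hadronic loops \cite{DLP} and electron-nucleon exchange within atoms and molecules \cite{SDF}. The strongest EDM bound on the nucleon-nucleon product is that of Baruch et al.\ \cite{Baruch}, who considered exchange between the two nuclei of HfF$^+$ and found $|g_sg_p|<1.2\times10^{-17}$ for $m_\varphi\ll1$~keV.

Direct searches, reviewed in Ref.~\cite{reviews}, reach much smaller couplings at long range by using the Earth as the source \cite{Venema}. The best result is due to Zhang et al.\ \cite{Zhang}. They bound the energy difference between a neutron with spin up and one with spin down by
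\be
\label{direct}
\Delta E<5.3\times10^{-22}\ {\rm eV}\qquad(95\%\ {\rm C.L.})\ ,
\ee
and quote $|g_sg_p|<3.7\times10^{-36}$ for $\lambda>10^8$~m. At these ranges their result also surpasses the combination of laboratory limits on $g_s$ with astrophysical limits on $g_p$ \cite{Raffelt}.

In the EDM calculations above, both ends of the $\varphi$ propagator lie in the same nucleon, atom or molecule. However, the scalar vertex can be attached to any nucleon within a distance $\lambda$. These contributions add coherently to a classical field. Through Eq.~(\ref{Lq}), that field gives the quark masses a phase and thereby shifts the vacuum angle $\bar\theta$ in the laboratory. An EDM experiment therefore measures the value of the field whose gradient is measured in Eq.~(\ref{direct}). We show that the value is the more sensitive observable once $\lambda$ exceeds a few kilometers. Table \ref{summary} contrasts this mechanism with those considered before.

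\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Source of $\varphi$ & Dependence on macroscopic $\lambda$ & EDM bound on $|g_sg_p|$\\
\hline\hline
same nucleus \cite{MPR} & none & $10^{-11}$--$10^{-9}$\\
\hline
same molecule \cite{Baruch} & none & $1.2\times10^{-17}$\\
\hline
the Earth (this work) & $\propto\lambda^{-2}$ up to the Earth's radius & $1.6\times10^{-39}$ at long range\\
\hline
\end{tabular}
\caption{EDM constraints on a generic light scalar with isoscalar couplings.}
\label{summary}
\end{table}

Several ingredients are known from other settings. Axion dark matter makes $\bar\theta$, and hence the neutron EDM, oscillate \cite{GR,Abel17}. Hook and Huang \cite{HH} showed that a dense body can destabilize an unusually light axion and drive $\bar\theta$ to values of order one, an effect that does not involve $g_s$. Atomic spectra have been used to constrain the value of a CP-even scalar sourced by massive bodies \cite{Leefer}, and the use of EDM apparatus to measure the gradient of an Earth-sourced field has been proposed \cite{Agrawal}. To our knowledge, the EDM bound on $g_sg_p$ obtained here, and the inequality that relates it to Eq.~(\ref{direct}), are new.

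In Section \ref{sec:theta} we relate $\bar\theta$ and $g_p$ to the quark couplings. In Section \ref{sec:bulk} we derive the constraints, and in Section \ref{sec:compare} we compare them with fifth-force limits and discuss their assumptions. We conclude in Section \ref{sec:conclude}. Proofs and hadronic matching are given in three Appendices.

\section{Strong CP-Violation in a Scalar Background}
\label{sec:theta}

We measure $\varphi$ from its value in empty space. Any vacuum expectation value, including the one induced by the quark condensate, is absorbed into the real masses $m_q$ and the vacuum angle $\bar\theta_0$. In a background $\varphi$, the quark mass terms are $-\bar q_LM_qq_R+{\rm h.c.}$ with
\be
M_q=m_q-(g_s^q+ig_p^q)\,\varphi\ .
\ee
Because of the axial anomaly, the physical angle is $\bar\theta=\bar\theta_0+\arg\det M$. For $|g_{s,p}^q\varphi|\ll m_q$ this becomes
\be
\label{theta}
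\bar\theta(\vec x)=\bar\theta_0-\frac{\varphi(\vec x)}{f}\ ,\qquad
\frac1f\equiv\frac{g_p^u}{m_u}+\frac{g_p^d}{m_d}\ .
\ee
No Peccei-Quinn symmetry has been assumed, and $f$ is independent of $m_\varphi$ and $g_s$. For isoscalar couplings $1/f=g_p^q/m_*$, where $m_*=m_um_d/(m_u+m_d)$. The shift is then present whenever $g_p^q\neq0$.

The background is constant on hadronic scales, so the neutron EDM takes its usual value at the local angle,
\be
d_n=c_n\,\bar\theta(\vec x_{\rm lab})\ .
\ee
The chiral rotation that makes $M_q$ real also generates couplings of $\varphi$ to axial currents and to $F\tilde F$. These act only through gradients of $\varphi$. The first gives a spin precession that is independent of the applied electric field. The second gives a small magnetic field, which the comagnetometer of an EDM experiment subtracts.

The measured value $d_n=(0.0\pm1.1\pm0.2)\times10^{-13}\,e$~fm \cite{Abel20} implies $|d_n|<2.2\times10^{-13}\,e$~fm at 95\% C.L. In units of $10^{-3}\,e$~fm, lattice QCD gives $c_n=-1.52(71)$ \cite{Dragos}, $-1.48(14)(31)$ \cite{Liang} and $-5.0(4)(8)$ \cite{Blum}. We take the central value of smallest magnitude, so that
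\be
\label{tmax}
|\bar\theta(\vec x_{\rm lab})|<\tmax=1.5\times10^{-10}\ .
\ee
The same limit has been inferred from $^{199}$Hg \cite{Graner}. All our bounds scale as $1/|c_n|$, and the result of Ref.~\cite{Blum} would strengthen them by a factor of three.

To connect with Eq.~(\ref{pot}), we write the pseudoscalar nucleon coupling as
\be
\label{CN}
g_p=C_N\,\frac{m_N}{f}\ .
\ee
Appendix \ref{app:gp} shows that, for both neutrons and protons, one may take
\be
\label{Cbound}
|C_N|\le0.1\quad(g_p^u=g_p^d)\ ,\qquad\qquad |C_N|\le1\quad(g_p^ug_p^d\ge0)\ .
\ee
The isoscalar value is small because the isoscalar pseudoscalar density has no pion pole at leading order, while its effect on $\bar\theta$ is enhanced by $1/m_*$.

\section{EDMs and Spin-Dependent Forces from Bulk Matter}
\label{sec:bulk}

Let $n(\vec x)$ be the number density of nucleons. The nucleon mass in the background is $m_N-g_s\varphi+\frac12\kappa\varphi^2$, so the static field obeys
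\be
\label{eom}
\big(-\nabla^2+m_\varphi^2+\kappa\,n\big)\,\varphi=g_s\,n\ ,\qquad\varphi\to0\ \ \text{at infinity}\ .
\ee
Summing Eq.~(\ref{pot}) over a source, as is done when fifth-force limits are quoted, amounts to setting $\kappa=0$. We call this the linear regime. We keep $\kappa$ because quadratic couplings can screen or amplify the field of a large body \cite{HH,screen}, and because Eq.~(\ref{Lq}) itself generates one (Appendix \ref{app:kappa}).

As in Eq.~(\ref{pot}), we neglect self-interactions of $\varphi$.\footnote{The quartic term induced by QCD is at most of order $\chi(\varphi/f)^4$, where $\chi\simeq(76\,{\rm MeV})^4$ is the topological susceptibility \cite{GHVV}. For $|\varphi/f|\le\tmax$ it is negligible compared with the gradient energy of the terrestrial field when $|f|\gg3\times10^{10}$~GeV.} We also require the solution to be stable, meaning that the operator in Eq.~(\ref{eom}) is positive. This is automatic for $\kappa\ge0$. The unstable case is the one constrained in Ref.~\cite{HH}.

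\subsection{EDMs induced by a macroscopic source}

Choose any part of the matter, with density $0\le n_1\le n$, and define
\be
\label{U}
U(\vec x)=\int d^3y\;n_1(\vec y)\,\frac{e^{-|\vec x-\vec y|/\lambda}}{4\pi|\vec x-\vec y|}\ ,\qquad
\bar U=\max_{\vec x}U(\vec x)\ .
\ee
We prove in Appendix \ref{app:details} that
\be
\label{lower}
\frac{\varphi(\vec x)}{g_s}\ \ge\ \frac{U(\vec x)}{1+\kappa_+\bar U}\ ,\qquad\kappa_+=\max(\kappa,0)\ .
\ee
It is therefore conservative to omit matter whose distribution is poorly known, and it is conservative to neglect a negative $\kappa$.

Equations (\ref{theta}) and (\ref{tmax}) give $|\varphi/f|<\tmax+|\bar\theta_0|$ in the laboratory. Like Ref.~\cite{MPR}, we assume that unrelated contributions to the EDM do not cancel, and so require $|\varphi/f|<\tmax$. Section \ref{sec:assume} gives a bound that does not need this assumption. With Eqs.~(\ref{CN}) and (\ref{lower}) we obtain
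\be
\label{main}
|g_sg_p|\ <\ |C_N|\,\frac{m_N\,\tmax}{U(\vec x_{\rm lab})}\,\big(1+\kappa_+\bar U\big)\ ,\qquad
m_N\tmax=1.41\times10^{-10}\GeV\ .
\ee
The nucleons of a mercury nucleus produce $U\sim0.5$~GeV within that nucleus, for which Eq.~(\ref{main}) is of the order found in Ref.~\cite{MPR}. The improvement comes from the size of $U$ for larger sources.

\emph{The Earth.} Let $R=6.371\times10^6$~m be its radius and $x=R/\lambda$. For a spherical density, the angular integral in Eq.~(\ref{U}) gives the surface value
\be
\label{Usph}
U=\frac{e^{-x}}{4\pi R}\int d^3r\;n_1(r)\,\frac{\sinh(r/\lambda)}{r/\lambda}\ .
\ee
The Earth contains $N_\oplus=3.60\times10^{51}$ nucleons. We separate a uniform sphere with the density of the upper crust, $2.6$~g/cm$^3$ \cite{PREM}. This sphere has $n_0=1.57\times10^{30}\,{\rm m}^{-3}$ and contains $N_0=0.47N_\oplus$ nucleons. We integrate it exactly and use $\sinh(r/\lambda)\ge r/\lambda$ for the non-negative remainder, which gives
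\be
\label{Uearth}
U_\oplus\ \ge\ \frac{n_0\lambda^2}{2}\Big[1-\frac1x+\Big(1+\frac1x\Big)e^{-2x}\Big]+\frac{N_\oplus-N_0}{4\pi R}\,e^{-x}\ .
\ee
The right side is $1.5\times10^{14}\,(\lambda/{\rm m})^2$~GeV for $\lambda\ll R$. For $\lambda\gg R$ it tends to $N_\oplus/4\pi R=8.9\times10^{27}$~GeV, independently of the density profile. In the linear regime, for $\lambda\gtrsim10^9$~m, we thus have
\be
\label{result}
\Big|\frac{g_s}{f}\Big|<1.7\times10^{-38}\GeV^{-1}\ ,\qquad
|g_sg_p|<1.6\times10^{-38}\,|C_N|\ .
\ee
For isoscalar couplings, the first form reads $|g_sg_p^q|<2.5\times10^{-41}$ and requires no pseudoscalar matrix element.

\emph{The Sun and the Galaxy.} The Sun contains $N_\odot=1.19\times10^{57}$ nucleons at a distance $D=1.50\times10^{11}$~m. The same inequality for $\sinh$ gives
\be
\label{Usun}
U_\odot\ \ge\ \frac{N_\odot}{4\pi D}\,e^{-D/\lambda}=1.25\times10^{29}\,e^{-D/\lambda}\GeV\ .
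\ee
The Galaxy has a stellar mass of $(5\pm1)\times10^{10}M_\odot$ \cite{BHG}, nearly all of it within 20~kpc of the Sun. Placing $4\times10^{10}M_\odot$ at that maximal distance gives $U=1.2\times10^{30}$~GeV for $\lambda\gg20$~kpc.

\emph{The apparatus.} For comparison with the benchmark $\lambda=0.2$~m of Ref.~\cite{MPR}, we assume only that 5~kg of electrode and wall material lie within 0.5~m of the stored neutrons. This gives $U\ge7.8\times10^9$~GeV.

\subsection{EDM bound on the spin-dependent force}

The potential (\ref{pot}) corresponds to the Hamiltonian $-(g_p/2m_N)\,\vec\sigma\cdot\vec\nabla\varphi$. By Eqs.~(\ref{theta}) and (\ref{CN}), the two spin states are split by
\be
\label{split}
\Delta E=|C_N|\,|\vec\nabla\bar\theta|\ .
\ee
Consider a spherical Earth, including its atmosphere, whose density does not increase outward. We prove in Appendix \ref{app:details} that every stable solution of Eq.~(\ref{eom}), for either sign of $\kappa$, satisfies
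\be
\label{grad}
|\varphi'(R)|\ \le\ \Big(\frac1R+\frac1\lambda\Big)\,|\varphi(R)|\ .
\ee
The EDM limit therefore bounds the fifth-force signal itself:
\be
\label{signal}
\Delta E\ <\ |C_N|\,\tmax\Big(\frac1R+\frac1\lambda\Big)
=4.6\times10^{-24}\ {\rm eV}\times|C_N|\Big(1+\frac R\lambda\Big)\ .
\ee
Neither $g_s$, $\kappa$ nor the density profile appears in this result. Treating the Earth as spherical is adequate as long as $\lambda$ and the screening length $|\kappa n_0|^{-1/2}$ exceed the local relief, which is of order a kilometer or less.

\section{Comparison with fifth-force limits}
\label{sec:compare}

At fixed $\lambda$, $f$ and $\kappa$, both the EDM and $\Delta E$ are linear in $g_s$. Dividing Eq.~(\ref{direct}) by Eq.~(\ref{signal}) shows that the EDM bound on $g_sg_p$ is stronger than the direct one by at least the factor
\be
\label{gain}
{\cal G}=\frac{114}{|C_N|\,(1+R/\lambda)}\ .
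\ee
For isoscalar couplings, ${\cal G}>1$ for $\lambda\gtrsim6$~km, and ${\cal G}>10^3$ for $\lambda\gtrsim10^8$~m. For arbitrary couplings of equal sign, the corresponding numbers are 60~km and $10^2$. Screening weakens both bounds but cannot bring their ratio below ${\cal G}$.

Table \ref{limits} lists the bounds in the linear regime. We obtained the fifth-force column from Eq.~(\ref{direct}), using the same Earth model as for the EDM columns. With Pauli matrices in Eq.~(\ref{pot}), this gives $1.8\times10^{-36}$ at long range, which is half the value quoted in Ref.~\cite{Zhang}. We compare with the stronger number. The direct limit refers to the neutron, while the EDM bounds apply to the proton as well.

\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Range & Dominant & $U$ & EDM & EDM & Fifth force\\[-1ex]
$\lambda$ [m] & source & [GeV] & (isoscalar) & ($g_p^ug_p^d\ge0$) & \\
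\hline\hline
$0.2$ & apparatus & $7.8\times10^{9}$ & $1.8\times10^{-21}$ & $1.8\times10^{-20}$ & $\sim10^{-29}$\\
\hline
$10^3$ & Earth & $1.5\times10^{20}$ & $9.1\times10^{-32}$ & $9.1\times10^{-31}$ & $1.6\times10^{-32}$\\
$10^4$ & Earth & $1.5\times10^{22}$ & $9.1\times10^{-34}$ & $9.1\times10^{-33}$ & $1.6\times10^{-33}$\\
$10^5$ & Earth & $1.5\times10^{24}$ & $9.3\times10^{-36}$ & $9.3\times10^{-35}$ & $1.6\times10^{-34}$\\
$10^6$ & Earth & $1.4\times10^{26}$ & $1.0\times10^{-37}$ & $1.0\times10^{-36}$ & $1.6\times10^{-35}$\\
$10^7$ & Earth & $4.8\times10^{27}$ & $2.9\times10^{-39}$ & $2.9\times10^{-38}$ & $2.1\times10^{-36}$\\
$\ge10^9$ & Earth & $8.8\times10^{27}$ & $1.6\times10^{-39}$ & $1.6\times10^{-38}$ & $1.8\times10^{-36}$\\
\hline
$\ge10^{13}$ & Sun & $1.3\times10^{29}$ & $1.1\times10^{-40}$ & $1.1\times10^{-39}$ & $1.8\times10^{-36}$\\
\hline
$\ge10^{22}$ & Galaxy & $1.2\times10^{30}$ & $1.2\times10^{-41}$ & $1.2\times10^{-40}$ & $1.8\times10^{-36}$\\
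\hline
\end{tabular}
\caption{Upper bounds on $|g_sg_p|$ in the linear regime. The EDM columns follow from Eq.~(\ref{main}) with $|C_N|=0.1$ and $1$. The first fifth-force entry is taken from Ref.~\cite{MPR}. The previous EDM bound is $1.2\times10^{-17}$ \cite{Baruch} in every row.}
\label{limits}
\end{table}

The MICROSCOPE test of the equivalence principle \cite{MICROSCOPE} implies $|g_s|\lesssim10^{-24}$ at long range. This becomes roughly $10^{-25}$ if the quark mass dependence of nuclear binding is included \cite{DD}. Together with the neutron star cooling limit $|g_p|\lesssim10^{-9}$ \cite{Buschmann}, it gives $|g_sg_p|\lesssim10^{-34}$--$10^{-33}$, well above Eq.~(\ref{result}). For $\lambda$ below a kilometer, direct searches remain stronger than our bound. We claim no improvement over Refs.~\cite{MPR,Baruch} at microscopic range.

\subsection{Assumptions and limitations}
\label{sec:assume}

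\emph{Cancellation against $\bar\theta_0$.} An isoscalar coupling at the present long-range fifth-force limit would require $\bar\theta_0$ to cancel the terrestrial shift to one part in $10^3$. For $\lambda\gg D$ even this does not suffice, because the orbital eccentricity $\epsilon=0.0167$ modulates the solar field. In the linear regime, Eq.~(\ref{Usun}) gives an annual variation of $\bar\theta$ with amplitude
\be
\delta\bar\theta=\Big|\frac{g_s}{f}\Big|\,\epsilon\,\Big(1+\frac D\lambda\Big)U_\odot\ \simeq\ \Big|\frac{g_s}{f}\Big|\times2.1\times10^{27}\GeV\ .
\ee
A search in four years of neutron EDM data found no oscillation \cite{Abel17}. Its quoted reach, $f_a/C_G\simeq10^{21}$~GeV for axion dark matter of mass $10^{-23}$~eV, corresponds to an amplitude of $6\times10^{-13}\,e$~fm, and the search is most sensitive at periods between a few days and four years. Taking $10^{-12}\,e$~fm as the limit at a period of one year gives
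\be
\label{annual}
|g_sg_p|\lesssim3\times10^{-37}\,|C_N|\qquad(\lambda\gtrsim10^{12}\ {\rm m},\ \text{any }\bar\theta_0)\ .
\ee
For isoscalar couplings this is 60 times below the direct limit. Equation (\ref{annual}) is an estimate, since a limit with a definite confidence level requires a fit at the known period and phase.

\emph{Couplings that do not shift $\bar\theta$.} There is no bound if $1/f=0$. This occurs for purely derivative couplings, or for $g_p^u/m_u=-g_p^d/m_d$. The bound is also lost if a QCD axion $a$ exists in addition to $\varphi$. In that case $\bar\theta=\bar\theta_0+a/f_a-\varphi/f$, and the static axion equation in momentum space is $k^2a+m_a^2f_a\bar\theta=0$. Hence
\be
\bar\theta(\vec k)=-\frac{k^2}{k^2+m_a^2}\,\frac{\varphi(\vec k)}{f}\ ,
\ee
and the axion removes the shift on scales larger than $1/m_a$.

\emph{Screening.} For the Earth, $\bar U\le1.8\times10^{28}$~GeV (Appendix \ref{app:details}). For the Sun and similar stars, $\bar U\sim10^{32}$~GeV. The EDM entries of Table \ref{limits} require $\kappa_+\bar U\ll1$; otherwise the full Eq.~(\ref{main}) must be used. If the isoscalar couplings in Eq.~(\ref{Lq}) are the only source of $\kappa$, Appendix \ref{app:kappa} gives the estimate $\kappa\bar U\sim(3\times10^{12}\GeV/f)^2$ for the Earth. The terrestrial bound on $g_s$ is then strongest near $|f|=3\times10^{12}$~GeV, where $|g_s|\lesssim10^{-25}$. This is comparable to the MICROSCOPE limit. In that model the gain over spin-independent tests is thus much smaller than the gain ${\cal G}$ over monopole-dipole searches.

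\emph{The scalar mass.} Following Ref.~\cite{MPR}, we treat the physical mass $m_\varphi$ as a free parameter. At the ranges and couplings probed by either type of experiment, it must be tuned against the contributions generated by Eq.~(\ref{Lq}).

\section{Conclusion}
\label{sec:conclude}

For a generic light scalar with Yukawa couplings to quarks, the leading contribution to hadronic EDMs at macroscopic range comes from the shift of $\bar\theta$ produced by surrounding matter. The resulting bound on $g_sg_p$ depends strongly on the range. For isoscalar couplings it overtakes fifth-force searches at $\lambda\simeq6$~km, and it exceeds their sensitivity by three orders of magnitude when $\lambda$ is large compared with the Earth's radius.

This changes how a future signal should be interpreted. An EDM without an accompanying fifth force could be due to a generic scalar of very long range, so it would not single out an axion or a microscopic mediator. If the Sun dominates the field, that EDM would vary by at least $1.7\%$ over the year, with an extremum at perihelion. Conversely, suppose that an Earth-sourced force with $\lambda\gg R$ were found near the present sensitivity while the neutron EDM remained unobserved. Barring a tuned $\bar\theta_0$, this would require $|C_N|\gtrsim10^2$ or an additional field that relaxes $\bar\theta$. It would then indicate a mediator with nearly anomaly-free couplings, or the existence of a QCD axion alongside it.

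\appendix

\section{Pseudoscalar coupling to the nucleon}
\label{app:gp}

At zero momentum transfer, define $\langle N|\bar qi\gamma^5q|N\rangle=G_q\,\bar Ni\gamma^5N$, and let $\Delta q$ be the axial charges. Then $g_p=g_p^uG_u+g_p^dG_d$. We use the standard non-anomalous Ward identities, neglecting electromagnetism:
\be
\label{ward}
\sum_{q=u,d,s}y_q\,m_qG_q=m_N\sum_{q=u,d,s}y_q\,\Delta q\qquad\text{whenever}\quad\sum_qy_q=0\ .
\ee
Any pair of couplings with $1/f\ne0$ can be written as
\be
(g_p^u,g_p^d)=\frac{m_*}{f}\,(1,1)+\frac\xi f\,(m_u,-m_d)\ ,\qquad
\xi=\frac{fg_p^u}{m_u}-\frac{m_d}{m_u+m_d}\ .
\ee
Equation (\ref{ward}) with $y=(1,-1,0)$ then gives
\be
\label{Cxi}
C_N=\pm g_A\,\xi+\delta_N\ ,\qquad\delta_N=\frac{m_*}{m_N}\,(G_u+G_d)\ ,
\ee
where $g_A=1.27$ and the upper sign refers to the proton. Isoscalar couplings have $\xi=0$.

To evaluate $\delta_N$, write $(1,1,0)=c\,(1,1,1)+(y_um_u,\,y_dm_d,\,y_sm_s)$. The condition $\sum_qy_q=0$ fixes $c=m_s/(m_s+m_*)$. With $G_0=G_u+G_d+G_s$, Eq.~(\ref{ward}) yields
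\be
\delta_N=\frac{m_*}{m_s+m_*}\Big[\frac{m_d\,\Delta u+m_u\,\Delta d}{m_u+m_d}-\Delta s+\frac{m_s}{m_N}\,G_0\Big]\ .
\ee
We take $(m_u,m_d,m_s)=(2.16,\,4.70,\,93.5)$~MeV \cite{PDG}, so that $m_*=1.48$~MeV. For the proton, $(\Delta u,\Delta d,\Delta s)=(0.90,-0.38,-0.03)$ \cite{GHVV}, and $u\leftrightarrow d$ gives the neutron. We find
\be
\delta_p=0.008+0.0016\,G_0^p\ ,\qquad\delta_n=0.001+0.0016\,G_0^n\ .
\ee
The singlet density has no Goldstone pole at leading order, so $G_0$ has no $1/m_q$ enhancement. To exceed $|\delta_N|=0.1$ it would have to be as large as about 60.

The matching of Ref.~\cite{GHVV} provides a numerical determination with an uncertainty. In terms of $c_q=fg_p^q/m_q$, it reads
\begin{align}
C_p&=-0.47(3)+0.88(3)\,c_u-0.39(2)\,c_d\ ,\nonumber\\
C_n&=-0.02(3)+0.88(3)\,c_d-0.39(2)\,c_u\ .
\end{align}
For isoscalar couplings and the ratio $m_u/m_d=0.48$ used there, $c_u=0.676$ and $c_d=0.324$. Both expressions then give $0.00\pm0.04$. We therefore adopt $|\delta_N|\le0.1$ as a conservative hadronic input.

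If $g_p^u$ and $g_p^d$ have the same sign, then $0\le c_u\le1$ and $-0.685\le\xi\le0.315$. Equation (\ref{Cxi}) gives $|C_N|\le0.87+|\delta_N|<1$, which completes Eq.~(\ref{Cbound}).

\section{Bounds on the static field}
\label{app:details}

Set $\Phi=\varphi/g_s$ and $H=-\nabla^2+m_\varphi^2+\kappa n$, so that Eq.~(\ref{eom}) reads $H\Phi=n$. We take $n$ to be smooth and of compact support; density steps follow as limits. Stability means that
\be
Q[v]=\int d^3x\,\big[(\vec\nabla v)^2+(m_\varphi^2+\kappa n)\,v^2\big]>0
\ee
for every nonzero $v$ of finite energy. In particular, the solution is unique.

We use the weak maximum principle in the following form. Suppose that $Hv\ge0$ and that $v_-=\max(-v,0)$ has finite energy. Integration by parts gives
\be
\label{maxp}
0\le\int d^3x\;v_-\,Hv=-Q[v_-]\ .
\ee
Hence $v_-=0$, that is, $v\ge0$. The same holds in a half-space on whose boundary $v$ vanishes, since $v_-$ can be extended by zero.

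\subsection{The field value}

Let $w=U/(1+\kappa_+\bar U)$. Since $(-\nabla^2+m_\varphi^2)U=n_1\le n$ and $\kappa U\le\kappa_+\bar U$,
\be
Hw=\frac{n_1+\kappa nU}{1+\kappa_+\bar U}\le n\ .
\ee
Thus $H(\Phi-w)\ge0$, and Eq.~(\ref{maxp}) gives $\Phi\ge w$. This is Eq.~(\ref{lower}).

To bound $\bar U$ for the Earth, drop the exponential in Eq.~(\ref{U}). At fixed total mass and with density at most $\rho_{\rm max}$, the integral is largest when the mass fills a ball of density $\rho_{\rm max}$ centered on $\vec x$. With $\rho_{\rm max}=13.1$~g/cm$^3$ and mean density $\bar\rho=5.51$~g/cm$^3$ \cite{PREM},
\be
\bar U\le\frac32\Big(\frac{\rho_{\rm max}}{\bar\rho}\Big)^{1/3}\frac{N_\oplus}{4\pi R}=1.8\times10^{28}\GeV\ .
\ee

\subsection{The field gradient}

Now let $n=n(r)$ with $n'\le0$. By uniqueness, $\Phi$ is spherically symmetric. The proof of Eq.~(\ref{grad}) has three steps.

First, we show that $1-\kappa\Phi\ge0$. For $\kappa\le0$ this follows from $\Phi\ge0$. For $\kappa>0$, the function $v=1/\kappa-\Phi$ satisfies $Hv=m_\varphi^2/\kappa\ge0$. It is positive at large $r$, so $v_-$ has compact support and Eq.~(\ref{maxp}) gives $v\ge0$.

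Second, we show that $\Phi'\le0$. Differentiating $H\Phi=n$ with respect to a Cartesian coordinate $z$ gives
\be
H(-\partial_z\Phi)=-(1-\kappa\Phi)\,\partial_zn\ .
\ee
The right side is non-negative for $z>0$, and $\partial_z\Phi$ vanishes at $z=0$. The half-space form of Eq.~(\ref{maxp}) gives $\partial_z\Phi\le0$ for $z>0$, as required.

Third, $u=r\Phi$ obeys $-u''+m_\varphi^2u=rn(1-\kappa\Phi)$. We multiply by $e^{-m_\varphi(r-R)}$ and integrate from $R$ to infinity. After two integrations by parts, the left side reduces to $u'(R)+m_\varphi u(R)$. Dividing by $R$,
\be
\Phi'(R)+\Big(\frac1R+m_\varphi\Big)\Phi(R)=\int_R^\infty dr\,\frac rR\,e^{-m_\varphi(r-R)}\,n\,(1-\kappa\Phi)\ \ge0\ .
\ee
Together with the second step, this gives $0\le-\Phi'(R)\le(1/R+m_\varphi)\,\Phi(R)$, which is Eq.~(\ref{grad}). Equality holds when there is no matter beyond $R$.

\section{Quadratic coupling to the nucleon}
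\label{app:kappa}

Equations (\ref{main}) and (\ref{signal}) hold for any stable $\kappa$. Here we estimate the part of $\kappa$ generated by isoscalar couplings in Eq.~(\ref{Lq}), at leading order in three-flavor chiral perturbation theory. Operators such as $\varphi^2\bar qq$ would add to it with either sign.

Let $p_u=p_d=p=g_p^q\varphi$ and $p_s=0$. The quark condensates acquire phases $\beta_q$ with $\sum_q\beta_q=0$. These phases maximize $\sum_q\mu_q$, where $\mu_q=m_q\cos\beta_q+p_q\sin\beta_q$ is the effective quark mass. Expanding to second order and imposing the constraint with a multiplier $L$ gives
\be
\beta_q=\frac{p_q-L}{m_q}\ ,\qquad L=\frac{m_s\,p}{m_s+m_*}\ ,\qquad\mu_q-m_q=\frac{p_q^2-L^2}{2m_q}\ .
\ee
For $m_*\ll m_s$, the sum $\mu_u+\mu_d$ increases by $p^2/m_s$. Neglecting the small strange matrix element, the isospin-averaged nucleon mass then increases by $\sigma_{\pi N}\,p^2/[m_s(m_u+m_d)]$. With $p=m_*\varphi/f$ and $\sigma_{\pi N}=59$~MeV \cite{sigma},
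\be
\kappa\simeq\frac{2\,\sigma_{\pi N}\,m_*^2}{m_s\,(m_u+m_d)\,f^2}\simeq\frac{0.4\ {\rm MeV}}{f^2}\ .
\ee
The $\eta'$ contribution, omitted here, may be of comparable size.

\end{document}
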